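\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thr}{Theorem}
\newtheorem{lem}[thr]{Lemma}
\newtheorem{conj}[thr]{Conjecture}
\newtheorem{claim}[thr]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\Mat{\mathrm{Mat}}

\begin{document}

\title[A short proof of Shitov's bound]{A short proof of Shitov's bound for the \\ length of matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the algebra generated by a family of $n\times n$ matrices over any field is spanned by the words of length at most
$$2n\log_3n+2n-2.$$
This implies the bound $2n\log_2n+4n-4$ of Shitov (2019). The only tool is the rational normal form of a single matrix.
\end{abstract}

\maketitle

Fix a field $\F$ and a set $S\subset\Mat_n(\F)$. By a \textit{word} of length $k$ we mean a product of $k$ factors taken from $S$. The identity matrix is the word of length zero, and all algebras are unital. The words with at most $k$ factors span a space that we denote by $\F S^{\leqslant k}$.

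\begin{defn}
The spaces $\F S^{\leqslant 0}\subset\F S^{\leqslant 1}\subset\ldots$ eventually reach the algebra generated by $S$. The first index at which this happens is the \textit{length} $\ell(S)$.
\end{defn}

The problem of bounding $\ell(S)$ in terms of $n$ goes back to Paz~\cite{Paz}, who found a quadratic estimate and predicted a linear one.

\begin{conj}\label{conjPaz}
No subset of $\Mat_n(\F)$ has length greater than $2n-2$.
\end{conj}

Pappacena~\cite{Papp} lowered the estimate to $O(n^{3/2})$, and Shitov~\cite[Theorem~3]{Shi} proved
\begin{equation}\label{eqShi}
\ell(S)\leqslant 2n\log_2n+4n-4\tag{$*$}
\end{equation}
by a descent on the ranks of square-zero matrices. Taking that descent as an input, Sprung~\cite{Spr} obtained $2n\log_2n-2n\log_2\log_2n+5n$ for $n>1$. Recently, Vorotnikov, Glebskii, Shipova and Afanasev~\cite{VGSA} came close to Conjecture~\ref{conjPaz} with the bound $3n/\sqrt2-2$ for generating sets of $\Mat_n(\F)$. Their result is stronger than ours, but its proof, based on noncommutative rank and the counting of normal words, is much longer than Shitov's. The purpose of this note is a simpler proof of~\eqref{eqShi}, which also gives a smaller leading constant.

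\begin{thr}\label{thrlen}
Every set $S\subset\Mat_n(\F)$ satisfies $\ell(S)\leqslant 2n\log_3n+2n-2$. In particular, \eqref{eqShi} holds for every field $\F$ and every $n\geqslant1$.
\end{thr}

\section{Warm-up}

We begin with two known lemmas, which reduce the theorem to a search for a matrix of rank one, and then describe how the search goes. The first lemma is due to Markova~\cite[Corollary~3]{Mar}, and the second to Pappacena~\cite[Theorem~4.1]{Papp}. Their proofs are included for completeness.

\begin{lem}\label{lemblock}
Suppose that the matrices in $S$ share a block upper triangular form with two diagonal blocks. If $S_1$ and $S_2$ are the sets of their first and second diagonal blocks, then $\ell(S)\leqslant\ell(S_1)+\ell(S_2)+1$.
\end{lem}

\begin{proof}
Put $\ell_i=\ell(S_i)$, and split any word of length $\ell_1+\ell_2+2$ as $w_1w_2$, where $w_i$ has length $\ell_i+1$. Some $u_i\in\F S^{\leqslant\ell_i}$ has the same $i$th diagonal block as $w_i$, so
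$$(w_1-u_1)(w_2-u_2)=\begin{pmatrix}O&*\\O&*\end{pmatrix}\begin{pmatrix}*&*\\O&O\end{pmatrix}=0.$$
Thus $w_1w_2$, and hence every longer word, is a combination of shorter words.
\end{proof}

Call $S$ \textit{irreducible} if $0$ and $\F^n$ are its only invariant subspaces.

\begin{lem}\label{lemone}
If $S$ is irreducible, then $\F S^{\leqslant n-1}v=\F^n$ for every non-zero $v\in\F^n$. If, in addition, some matrix in $\F S^{\leqslant\lambda}$ has rank one, then $\ell(S)\leqslant\lambda+2n-2$.
\end{lem}

\begin{proof}
The non-zero spaces $\F S^{\leqslant t}v$ grow strictly with $t$ until they become invariant, which gives the first assertion. The same holds for rows, since the annihilator of an invariant space of rows is an invariant space of columns. So if $H$ is a non-zero column times a non-zero row, then every rank-one matrix has the form $PHQ$ with $P,Q\in\F S^{\leqslant n-1}$. These matrices span $\Mat_n(\F)$.
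\end{proof}

To reach rank one, we repeatedly replace a matrix $H\in\F S^{\leqslant\lambda}$ of rank $\rho$ by $\psi(HA)H$, for a suitable word $A$ and polynomial $\psi$. With linear $\psi$, this is the step in a classical proof of Burnside's theorem~\cite{HR}. The use of a shortest word $A$, the choice of $\psi$, and the idea of tracking the product $\lambda\rho$ come from Shitov~\cite{Shi}, who takes this step when $A$ is short and uses a second construction when $A$ is long.

Our observation is that the first construction always suffices. The cyclic subspaces that determine the degree of $\psi$ and the rank of $\psi(HA)H$ also bound the length of $A$, and the product of these three numbers is at most $2n$; see~\eqref{eqkey}. Nothing is assumed about the shape of $H$, so the descent can start at the identity.

\section{The proof of Theorem~\ref{thrlen}}

Let $H\in\Mat_n(\F)$ have image $Y$. For every word $w$, the matrix $Hw$ maps $Y$ into itself. We say that $w$ is \textit{$H$-scalar} if $Hw$ acts on $Y$ as a scalar, possibly zero.

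\begin{claim}\label{clcount}
Let $A$ be a word of length $k$, and suppose that all words of length less than $k$ are $H$-scalar. If $Z\subset Y$ is a subspace such that $HAz\notin Z$ for every non-zero $z\in Z$, then $(k+1)\dim Z\leqslant n$.
\end{claim}

\begin{proof}
Write $A=A_k\cdots A_1$ with $A_i\in S$. It is enough to show that the map
$$Z^{k+1}\to\F^n,\qquad (z_0,\ldots,z_k)\mapsto z_0+A_1z_1+A_2A_1z_2+\ldots+A_k\cdots A_1z_k$$
is injective. Suppose that this sum vanishes and $z_t$ is the last non-zero entry of the tuple. Multiply the sum by $HA_k\cdots A_{t+1}$ (by $H$ if $t=k$). The term with $z_t$ becomes $HAz_t$. For $j<t$, the term with $z_j$ becomes $Hwz_j$ with $w$ of length $k-t+j<k$, which is a multiple of $z_j$. Hence $HAz_t\in Z$, a contradiction.
\end{proof}

\begin{claim}\label{clstep}
Let $\F$ be algebraically closed, let $S$ be irreducible, and let $H\in\F S^{\leqslant\lambda}$ have rank $\rho\geqslant2$. Then some $\F S^{\leqslant\lambda'}$ contains a matrix of rank $r$, where $1\leqslant r<\rho$ and
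$$\lambda'r\leqslant\lambda\rho+2n\log_3(\rho/r).$$
\end{claim}

\begin{proof}
For non-zero $y\in Y$, Lemma~\ref{lemone} gives $H\,\F S^{\leqslant n-1}y=Y\neq\F y$, so some word is not $H$-scalar. Let $A$ be such a word of the least possible length $k\geqslant0$, and let $B$ be the restriction of $HA$ to $Y$. The minimal polynomial $\varphi$ of $B$ has degree $\delta\geqslant2$.

The rational normal form of $B$ splits $Y$ into cyclic subspaces whose minimal polynomials form a chain under divisibility. Let $r\geqslant1$ be the number of summands with minimal polynomial $\varphi$, and let $y_1,\ldots,y_r$ generate these summands. The vectors
\begin{equation}\label{eqvec}
B^jy_i\qquad(1\leqslant i\leqslant r,\quad 0\leqslant j\leqslant\delta-1)
\end{equation}
are linearly independent, so $\delta r\leqslant\rho$. Since $\varphi$ splits into linear factors, it has a divisor $\psi$ of degree $\delta-1$ that is divisible by all members of the chain other than $\varphi$. The operator $\psi(B)$ has rank one on each of the $r$ summands isomorphic to $\F[t]/(\varphi)$, and it vanishes on the others. Therefore the matrix $\psi(HA)H$, whose image is $\psi(B)Y$, has rank $r$. It lies in $\F S^{\leqslant\lambda'}$ for
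$$\lambda'=\delta\lambda+(\delta-1)k.$$

Let $Z$ be spanned by those vectors~\eqref{eqvec} for which $j$ is even and $j\leqslant\delta-2$. The operator $B$ sends them to distinct vectors~\eqref{eqvec} with odd $j$, so $Bz\notin Z$ for every non-zero $z\in Z$. Claim~\ref{clcount} gives
\begin{equation}\label{eqkey}
(k+1)\lfloor\delta/2\rfloor r\leqslant n.
\end{equation}
We have $\delta-1\leqslant2\lfloor\delta/2\rfloor\log_3\delta$: this is clear for $\delta\geqslant3$, and it reads $1\leqslant\log_34$ for $\delta=2$. Together with~\eqref{eqkey} and $\delta r\leqslant\rho$, this yields
\[
\lambda'r=\lambda\delta r+(\delta-1)kr\leqslant\lambda\rho+2n\log_3\delta\leqslant\lambda\rho+2n\log_3(\rho/r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrlen}]
Extending the field does not change the dimensions of the spaces $\F S^{\leqslant k}$, so we may take $\F$ algebraically closed.

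Suppose first that $S$ is irreducible, as it always is for $n=1$. Consider the non-zero matrices $H$ that lie in $\F S^{\leqslant\lambda}$ for some $\lambda$ satisfying
$$\lambda\rho\leqslant2n\log_3(n/\rho),\qquad\text{where }\rho=\operatorname{rank}H.$$
The identity is one of them, with $\lambda=0$. By Claim~\ref{clstep}, any such matrix of rank at least two yields another of smaller rank. So one of them has rank one and $\lambda\leqslant2n\log_3n$, and Lemma~\ref{lemone} gives the theorem.

If $S$ is not irreducible, a change of basis makes it block upper triangular, with diagonal blocks of positive sizes $p$ and $q$, where $p+q=n$. By Lemma~\ref{lemblock} and induction on $n$,
\[
\ell(S)\leqslant2p\log_3p+2q\log_3q+2n-3<2n\log_3n+2n-2.\qedhere
\]
\end{proof}

We close by comparing the two proofs in more detail. The polynomial $\psi$ is that of~\cite[Claim~10]{Shi}. Claim~\ref{clcount} is a variant of the shortest-word estimate~\cite[Claim~13]{Shi}, and the selection of alternate vectors in a companion block appears in the proof of~\cite[Claim~12]{Shi}. The new step is to apply them to the blocks on which $\psi(B)$ is non-zero, which gives~\eqref{eqkey}. As a result, several parts of~\cite{Shi} are no longer needed: square-zero matrices and the construction of an initial one (Claim~11), the approximation of a matrix by a scalar up to small rank (Claim~12), the second construction and the case distinction in the descent (Claim~14), and the final optimization over sequences of ranks. Burnside's theorem and the results of~\cite{GLMS}, which are invoked in~\cite{Shi}, are not used either.

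\end{document}
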